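\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\dv}{d_{\mathrm v}}
\newcommand{\dc}{d_{\mathrm c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Harmfulness of a Fixed Elementary Trapping Set Is Undecidable for Regular LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Error floors of low-density parity-check (LDPC) codes are studied by listing the elementary trapping sets (ETSs) of a code and then judging which of them make the decoder fail. The listing can be done exhaustively. In this paper, we prove that no algorithm can do the judging for the exact sum-product decoder. Fix degrees $3\le\dv<\dc$ with $\dc\ge6$, any girth $g$, and a binary symmetric channel below the belief propagation threshold. We construct a single ETS structure with the following property. Given a $(\dv,\dc)$-regular Tanner graph of girth at least $g$ with errors on an instance of this structure, it is undecidable whether the decoder ever corrects them. The number of errors is a constant, and the maximum-likelihood decoder corrects them in all our instances. It follows that the failures of sum-product decoding have no decidable characterization, in contrast to stopping sets on the erasure channel, and that no neighborhood of fixed radius determines whether a trapping set is harmful. It also follows that the frame error rate of a given regular code, and even the number of its uncorrectable error patterns of one fixed weight, cannot be computed.
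\end{abstract}

\section{Introduction}

The error floor of a low-density parity-check (LDPC) code under iterative decoding is usually attributed to small subgraphs of its Tanner graph, called \emph{trapping sets} \cite{Ri}. On the erasure channel the attribution is exact: the decoder fails if and only if the erased positions contain a stopping set \cite{Di}. A criterion of the same kind for other channels is a long-standing aim. Work toward it has two steps. One first lists the candidate subgraphs, mostly \emph{elementary trapping sets (ETSs)}, and then decides which of them are harmful.

The first step is well understood. Karimi and Banihashemi \cite{KB} showed that most ETSs of variable-regular codes grow from short cycles one node at a time. Hashemi and Banihashemi \cite{HB} completed this to a characterization and an exhaustive search for all leafless ETSs, leaving their harmfulness aside. Finding small trapping sets is NP-hard \cite{MM,DB}, and so is finding light codewords of regular codes \cite{Jia}. These are nevertheless finite questions, which a sufficiently long search answers.

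For the second step there are estimates but no exact criterion. Richardson \cite{Ri} simulates the decoder near each candidate. Linear models of the messages inside an ETS give accurate predictions for saturating decoders \cite{SZ,BS}. Without saturation, a trapping set that is well separated from the rest of the graph is eventually corrected \cite{ZS}, but Butler and Siegel \cite{BS} found that the linear model breaks down on finite graphs because the messages become correlated. Iterative decoders can also oscillate or behave chaotically \cite{MRC}. None of this excludes a more refined criterion.

In this paper, we prove that no such criterion exists for the exact sum-product decoder on the binary symmetric channel (BSC). For each degree pair $3\le\dv<\dc$ with $\dc\ge6$, each girth, and each crossover probability below the threshold, we construct one ETS structure whose harmfulness is undecidable (Theorem~\ref{th:main}). The errors form the same subgraph in every instance, and the instance of the halting problem is encoded in an error-free part of the code. Consequences for the computation of error rates are given in Corollary~\ref{cor}.

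The proof makes the decoder simulate a counter machine \cite{Mi}. Storing counters in the magnitudes of real numbers is a standard device for piecewise-linear maps and neural networks \cite{KCG,SS}, where the coefficients can be chosen freely. A decoder has no coefficients to choose. All checks are parity checks of one degree, all channel values have one magnitude, every edge carries messages in both directions, and only a bounded number of bits may be in error. Most of the paper deals with these restrictions. We use computation trees and graph covers in the usual way \cite{RU,VK}, and we propagate lower bounds on messages in the spirit of \cite{BM}. Apart from the universality of counter machines and the residual finiteness of free groups, the construction is self-contained.

The paper is organized as follows. Section~\ref{s:pre} contains definitions and bounds on the check-node rule. Section~\ref{s:trees} builds the trees that supply control messages, and the error-free network that holds the input. Section~\ref{s:sim} gives the simulation. Section~\ref{s:main} proves the main theorem and its consequences, and Section~\ref{s:con} concludes the paper.

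\section{Preliminaries}\label{s:pre}

\subsection{Definitions and Notations}

Throughout, $3\le\dv<\dc$, $\dc\ge6$ and $0<p<1/2$. We write
\[
q=\dv-1,\qquad \kappa=\ln(\dc-1),\qquad L=\ln\frac{1-p}{p}.
\]
Tanner graphs are $(\dv,\dc)$-regular. Parallel edges are allowed until Section~\ref{s:main}, where they are removed. A set $\mathcal S$ of variable nodes is an \emph{ETS} if every check node has at most two edges to $\mathcal S$. We do not require $\mathcal S$ to be connected. Its \emph{structure} is the isomorphism type of its induced subgraph.

The all-zero word is sent over the BSC with crossover probability $p$. If $\mathcal S$ is the set of errors, the channel values are $\lambda_v=-L$ for $v\in\mathcal S$ and $\lambda_v=L$ otherwise. The sum-product decoder starts from $y_0=0$ and computes
\[
x_t(v\to c)=\lambda_v+\sum_{c'\ne c}y_t(c'\to v),\qquad
y_{t+1}(c\to v)=\Phi\big(x_t(v'\to c):v'\neq v\big),
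\]
where $\tanh(\Phi/2)=\prod_i\tanh(x_i/2)$. With parallel edges, only the outgoing edge is excluded. The \emph{belief} of $v$ is $\lambda_v+\sum_c y_t(c\to v)$. Its sign gives the decision, and a tie goes to the received bit. The decoder stops when the decisions first form a codeword. The set $\mathcal S$ is \emph{harmless} if the decoder stops with the zero word, and \emph{harmful} otherwise. Following \cite{Ri}, one may instead let the decoder run forever and ask whether all bits are eventually correct. Our theorem covers both definitions.

When there are no errors, the variable messages are $h_t$ and the check messages are $f_t$, where
\[
f_0=0,\qquad h_t=L+qf_t,\qquad f_{t+1}=\Phi(h_t,\dots,h_t).
\]
Both sequences are nondecreasing, and $|x_t|\le h_t$, $|y_t|\le f_t$ for every error set. Our only assumption on the channel is
\begin{equation}\label{e:h}
h_t\to\infty .
\end{equation}
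It holds for all $p$ below the belief propagation threshold, because a symmetric message density supported on $[-h,h]$ has error probability at least $1/(1+e^h)$ \cite{RU}.

\subsection{Bounds on the Check-Node Rule}

The sign of $\Phi$ is the product of the signs of its arguments, and $|\Phi|$ is nondecreasing in their magnitudes.

\begin{lem}\label{l:phi}
Let $\Phi=\Phi(x_1,\dots,x_{\dc-1})$.
\begin{itemize}
\item[(a)] $\min|x_i|-\kappa\le|\Phi|\le\min|x_i|$. In particular, $\Phi\ge\min x_i-\kappa$ and $\Phi\ge\min\{0,\min x_i\}$.
\item[(b)] If two arguments have magnitude at most $\eta$, then $|\Phi|\le\ln\cosh\eta\le\eta^2/2$.
\item[(c)] If $x_i\ge b>0$ for all $i\ge2$, then $|\Phi-x_1|\le\dc\,e^{|x_1|-b}$.
\end{itemize}
\end{lem}
\begin{proof}
Put $u_i=e^{-|x_i|}$. For two arguments, $e^{-|\Phi|}=(u_1+u_2)/(1+u_1u_2)$, which gives (b). By induction, $\max u_i\le e^{-|\Phi|}\le\sum u_i$, which gives (a) and (c).
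\end{proof}

By (a), $h_{t+1}\ge L+q(h_t-\kappa)$. Thus \eqref{e:h} implies $h_t\ge cq^t$ for some $c>0$.

\section{Trees as Sources of Messages}\label{s:trees}

In this section, each variable node has one \emph{upper} edge and $q$ \emph{lower} edges. A \emph{tree} is the infinite rooted tree in which each lower edge leads to a check node with $\dc-1$ children, together with a set of errors. Depth counts variable nodes, and the root has depth $0$. The \emph{output} of a tree is the sequence of messages that the root sends on its upper edge. It does not depend on the messages sent into the tree, and at time $t$ it depends only on the errors of depth at most $t$.

The \emph{plain} tree has no errors and has output $h_t$. Children that we do not specify are roots of plain trees. A \emph{spine} consists of the root and, recursively, one child of each lower check of a spine node. Let $\mathcal T_J$, $J\le\infty$, be the tree whose errors are the spine nodes of depth less than $J$. Its output is $-h_t$ for $t<J$. In all the trees constructed below, each check node has at most one erroneous child.

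\subsection{Mute Trees and Flip Trees}

\begin{lem}\label{l:grow}
For a tree with finitely many errors there are $c>0$ and $t_1$ such that, for $t\ge t_1$, all messages received on lower edges are at least $cq^t$.
\end{lem}
\begin{proof}
Let the errors have depth less than $J$. Nodes of depth at least $J$ send $h_t$ upward. If all children below a node send at least $\mu\ge L+q\kappa$, the node next sends at least $q(\mu-\kappa)-L\ge\mu$. Hence, for large $t$, all variable nodes send at least $h_{t-J}$ upward.
\end{proof}

\begin{lem}\label{l:mute}
There is a tree $\mathcal Z$ with a correct root whose output $z_t$ tends to $0$.
\end{lem}
\begin{proof}
A check with plain children sends $f_t$ upward, and a check with one child $\mathcal T_\infty$ sends $-f_t$. Call two such checks a \emph{pair}. We define $\mathcal Z$ recursively.

Let $q$ be even. An erroneous root with $q/2$ pairs has constant output $-L$. Give the root of $\mathcal Z$ one check with this tree as a child, one check with two children $\mathcal Z$, and $(q-2)/2$ pairs. By Lemma~\ref{l:phi}(b,c), $|z_{t+1}|\le\ln\cosh z_t+o(1)$.

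Let $q$ be odd. Give the root of $\mathcal Z$ one check with a child $\mathcal Z'$, and $(q-1)/2$ pairs. The root of $\mathcal Z'$ is erroneous and has one check with two children $\mathcal Z$, and $(q-1)/2$ pairs. Then $|z_{t+2}|\le 2L+|z_t|$, so both outputs are $O(t)$. Lemma~\ref{l:phi}(b,c) now gives $|z_{t+2}|\le\ln\cosh z_t+o(1)$.

In both cases $z_t\to0$, because $u-\ln\cosh u$ is positive and increasing for $u>0$.
\end{proof}

Fix $C_z\ge1$ with $|z_t|\le C_z$ for all $t$. A \emph{mute tree} is obtained from $\mathcal Z$ by deleting the errors below some depth.

\begin{lem}\label{l:flip}
For every $B$ there is $T_1$ with the following property. For every sufficiently large $T$ there is a \emph{flip tree}, with a correct root and finitely many errors, whose output satisfies
\[
x_T\le-B,\qquad x_t\ge B\cdot1.1^{\max(0,\,t-T)}\quad(t\ge T_1,\ t\ne T).
\]
\end{lem}
\begin{proof}
There is $t_0$ such that
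\begin{equation}\label{e:78}
|\Phi(x,h_t,\dots,h_t)|\ge\tfrac78|x|\qquad(t\ge t_0,\ |x|\le h_t).
\end{equation}
For $|x|\ge8\kappa$ this is Lemma~\ref{l:phi}(a). For $|x|\le8\kappa$ it follows from $\tanh(h_t/2)\to1$.

The output of $\mathcal T_J$ at time $J+s$ is $\xi_{s,J}$, where
\[
\xi_{s,0}=h_s,\qquad \xi_{s,j+1}=-L+q\,\Phi(\xi_{s,j},h_{s+j},\dots,h_{s+j}).
\]
Call $s$ \emph{good} if $\xi_{s,j}>0$ for all $j$. By monotonicity, $s+1$ is good whenever $s$ is. If $h_s\ge L+q\kappa$, then $\xi_{s,j}\ge h_s$ for all $j$, so there is a least good value $s^*$. For good $s$ we have $\xi_{s,j}>L/q$, since $\xi_{s,j+1}>0$. Hence $\xi_{s,j}\ge c\cdot1.1^s$ for some $c>0$, all good $s$ and all $j$. For $s<s^*$, the sequence $\xi_{s,j}$ is eventually negative and tends to $-\infty$ by \eqref{e:78}.

Fix $B'\ge2L$, and choose $t_0'\ge t_0$ with $h_{t_0'}\ge B'$. For all large $J$, the output of $\mathcal T_J$ is at most $-B'$ for $t_0'\le t<J+s^*$, and at least $c\cdot1.1^{t-J}$ afterwards. Put $\mu\ge1$ levels of correct spine nodes above copies of $\mathcal T_J$, where $(7/4)^\mu c\ge B'$. By \eqref{e:78}, each level multiplies a positive message by at least $7/4$, and does not increase a message that is at most $-2L$. For each large $T$ we thus obtain a \emph{switch at time $T$}. Its output is at most $-B'$ for $t_0'+\mu\le t<T$, and at least $B'\cdot1.1^{t-T}$ for $t\ge T$.

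Finally, take a correct root, and give each of its checks a switch at time $T-1$ and a switch at time $T$ as children. Their signs differ only at time $T-1$. For large $B'$, this is the required tree.
\end{proof}

\subsection{Closing the Trees}

An \emph{open graph} is a finite Tanner graph in which some edges of check nodes, called \emph{pads}, have no variable node. Each pad is labeled by a tree from a fixed finite list of trees with finitely many errors. By Lemma~\ref{l:grow}, we can fix $T_2$, as large as we wish, such that all their outputs are at least $(5/4)^{t+2}$ for $t\ge T_2$. Input sequences on the pads are \emph{admissible} if each agrees with the output of its tree for $t\le T_2$ and is at least $(5/4)^{t+2}$ for $t\ge T_2$.

To form the \emph{closure of depth $2D$}, attach to each pad its tree, cut off below depth $2D$. Then take $\dc$ copies of the graph, and join the $\dc$ copies of each free lower edge to a new check node. The result is a finite regular Tanner graph, and all copies carry the same messages.

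\begin{lem}\label{l:step}
Let $s\ge12(L+\kappa)$. Suppose that a variable node receives at least $s$ on each lower edge and at least $-s/2$ on its upper edge. Then its belief is positive, it sends at least $2s-L$ upward, and it sends at least $s/2-L$ downward. If it receives at least $s/3$ on its upper edge, it sends at least $4s/3-L$ downward.

A check node sends at least $5s/4$ if its other inputs are at least $4s/3-L$, and at least $5s/12$ if they are at least $s/2-L$.
\end{lem}
\begin{proof}
Use $q\ge2$, $\lambda_v\ge-L$ and Lemma~\ref{l:phi}(a).
\end{proof}

\begin{pro}\label{p:close}
For every $C$, the following holds for all large $D$. Suppose that, for all admissible inputs, an open graph sends at least $-C\cdot1.1^t$ to each pad at each time $t$. Then in its closure the trees supply admissible inputs. Tree nodes of depth $2D$ always have positive beliefs, and all tree nodes have positive beliefs for $t\ge D$.
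\end{pro}
\begin{proof}
We use induction on time. Admissibility up to time $t$ gives the assumed bound up to time $t+1$. Let $D$ exceed $T_2$ and the depths of all errors. For $t\le D$, the upward messages are those of the infinite trees, and the nodes of depth $2D$ see no errors.

Let $\beta_t$ be the largest negative part of a message received on an upper edge at time $t$. Take $c,t_1$ from Lemma~\ref{l:grow}, with $cq^{t_1}\ge L+\kappa$. For $t_1\le t<D$, every non-root node receives at least $cq^t-\beta_t-L-\kappa$ on its upper edge at time $t+1$. Hence $\beta_{t+1}\le\max\{\beta_t,C\cdot1.1^{t+1}\}$, and so $\beta_{D-1}=O(1.1^D)$.

Put $s_t=(5/4)^t$. For large $D$, it follows that at time $t=D$ each lower edge delivers at least $s_t$, and the upper edge of each non-root node delivers at least $s_t/3$. The roots receive at least $-s_t/2$ for all $t\ge D$. By Lemma~\ref{l:step}, these bounds pass from $t$ to $t+1$. This includes the new check nodes, all of whose inputs come from non-root nodes. The roots send at least $2s_t-L\ge(5/4)^{t+2}$.
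\end{proof}

\subsection{An Error-Free Timer}

The input of the machine will be held by an error-free network whose output grows quickly for $n$ iterations and slowly afterwards. Fix $m$ such that
\[
(5/4)^m\ge\max\{12(L+\kappa),\ 2C_z,\ L+(m+2)\kappa\},\qquad f_{m-1}\ge(5/4)^{m+1}+C_z+\kappa,
\]
and $h_t\ge(5/4)^{t+2}$ for $t\ge m$. We take $T_2\ge m$ with $(5/4)^{T_2}\ge h_m$.

The \emph{timer of length $n\ge m$} has variable nodes on levels $1,\dots,n+2m$. The top level has a single node, whose upper edge is the \emph{port}. On the levels $m+1,\dots,n+m$, all $q$ lower edges of a node go to the same check. On the other levels they go to $q$ different checks. Each check below level $j\ge2$ has its own child on level $j-1$. Each check below level $1$ is joined by a double edge to its own \emph{source} node. The remaining edges of all these checks are plain pads. The remaining $q-1$ edges of a source are its \emph{feeds}. There are $q^{2m}$ sources, whatever $n$ is.

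\begin{pro}\label{p:timer}
Let the pads be admissible. Suppose that the port receives at least $-C_z$ for $t\le m$, and at least $-\frac12(5/4)^{\min(n,t)}$ for $t\ge m$. As long as this holds:
\begin{itemize}
\item[(i)] The nodes on the levels have positive beliefs and send nonnegative messages. The messages sent to the pads are nonnegative.
\item[(ii)] For $t\ge m$, the port sends at least $(5/4)^{\min(n,t)}$. For $t\ge2m$, level $1$ sends at least $L+2\kappa$ downward.
\item[(iii)] While the feeds deliver magnitudes at most $C_z$, the port sends at most $Cq^n(t+1)$, with $C$ independent of $n$.
\end{itemize}
\end{pro}
\begin{proof}
A source sends equal messages on its double edge, so level $1$ receives nonnegative messages from below. By induction, level $j\le m$ receives at least $f_{\min(j-1,t)}$ from below. Thus level $m$ sends at least $h_{m-1}$ upward for $t\ge m-1$.

For $t\le m$, the levels $m+1,\dots,n+m$ are too far from the port and the sources to be affected, so they receive $f_t$ on all edges. The top $m$ levels receive $f_t$ from below. The top node sends at least $L+f_t-\min(f_t,C_z)>0$ downward. Hence all downward messages of the top $m$ levels are positive, and at time $m-1$ they are at least $f_{m-1}-C_z$.

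Put $s(j,t)=(5/4)^{\min(j,t)}$. We claim that for $t\ge m$ and $j>m$, a node on level $j$ receives at least $s(j,t)$ on its lower edges, and at least $s(j,t)/3$ on its upper edge unless it is the top node. We have shown this for $t=m$. Assume it at time $t$, and write $s=s(j,t)$. Consider a check below level $j$. Its child sends at least $\frac85s-L$, or at least $h_{m-1}\ge5s/4+\kappa$ if $j=m+1$. Its pads deliver at least $\frac{25}{16}s$. If it has parallel upper edges, they deliver at least $4s/3-L$. By Lemma~\ref{l:step}, the check sends at least $5s/4\ge s(j,t+1)$ upward and at least $5s/12\ge s(j-1,t+1)/3$ downward. This proves the claim.

For $t\ge m$, level $m$ receives at least $(5/4)^m$ from above, and each further level loses at most $\kappa$. At earlier times the messages from above are nonnegative. This gives (i) and (ii).

For (iii), the magnitude on a double edge increases by at most $L+qC_z$ per iteration. Each level turns a bound $u$ on the upward magnitudes into $L+qu$.
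\end{proof}

\section{Simulation of a Counter Machine by the Decoder}\label{s:sim}

\subsection{The Machine and Its Circuit}

We use a machine with finitely many states and counters. The counters start at zero. In each \emph{round}, the current state tests either whether a specified counter is zero or whether an external timer is still running. The state and the outcome select a \emph{rule} $\rho$. The rule adds $\delta_{\rho,i}\in\{-1,0,1\}$ to counter $i$, never decrementing a zero counter, and then enters a new state or halts. Such machines can recognize every recursively enumerable set $\mathcal K$ \cite{Mi}.

Fix $\mathcal K$ and the following machine. It tests the timer in rounds $r_1<r_2<\cdots$. It counts its own steps and idles between tests so that $r_{i+1}/r_i\to\infty$. If the timer is first found expired at the $k$th test, the machine runs a recognizer for $\mathcal K$ on $k$ and makes no further timer tests. It then halts if and only if $k\in\mathcal K$. The sequence $r_i$ is computable.

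Let $[u,v,w]$ be the product of the signs of $u,v,w$ times the smallest of their magnitudes. This function is $1$-Lipschitz in the maximum norm. A \emph{circuit} has cyclically ordered layers $0,\dots,P-1$. Each of its nodes is a sum of \emph{terms} $[u,v,w]$ in nodes of the preceding layer. Since $[u,u,u]=u$, a circuit can copy values and form positive integer combinations.

Layer $0$ holds the \emph{registers} $U$, $N$, $X_i$ (one per counter) and $F_\omega$ (one per state). Their intended values are as follows. $U$ is a positive scale, $N=-U$, and $X_i=2^{-c_i}U$ when counter $i$ has value $c_i$. The flag $F_\omega$ is $U$ for the current state and $0$ for the others.

Layer $1$ copies the registers. Layer $2$ contains a further node $Q$, a copy of $U$ that the timer will be able to reduce. Let $\rho$ be a rule of state $\omega$, and let $Y\in\{X_i,Q\}$ be the node that $\omega$ tests. Put
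\[
V_\rho=\begin{cases}8F_\omega+8Y+14N&\text{for the outcome ``zero'' or ``running'',}\\ 8F_\omega+8[Y,Y,2N]+2N&\text{for the other outcome,}\end{cases}
\]
\[
R_\rho=[V_\rho,U,U]+[V_\rho,V_\rho,U].
\]
Let $\Omega$ be the sum of $R_\rho$ over the halting rules, and $A$ the sum over the other rules. The new registers are
\[
U'=4U,\qquad N'=[2A,2A,8N],\qquad F'_\omega=\sum_{\rho\text{ enters }\omega}2R_\rho,
\]
\[
X_i'=\sum_\rho\big[2^{2-\delta_{\rho,i}}X_i,\ 2^{2-\delta_{\rho,i}}X_i,\ 8R_\rho\big].
\]
These formulas take a number of layers independent of $P$. The remaining layers copy $\Omega$ up to layer $P-1$ and copy the new registers into layer $0$. We arrange that each layer from $1$ on, and layer $0$, has a node with a single term that holds $N$ or $N'$. The constants in $O(\cdot)$ below do not depend on $P$ or on the round.

\begin{lem}\label{l:circ}
Let $P$ be large and $U_0\ge q^{P-1}L$. Start with $U=-N=X_i=F_{\rm start}=U_0$ and the other flags zero. Suppose that:
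\begin{itemize}
\item each term other than that of $Q$ is evaluated with error at most $\kappa+1$;
\item $|Q|\le U+O(1)$ in every round;
\item at each timer test, $Q=U+O(1)$ if the timer is running, and $|Q|\le U/2$ if it has expired.
\end{itemize}
Then the circuit follows the machine. In round $r$ we have $3^rU_0\le U\le5^rU_0$ up to $O(P)$, $N=-U+O(P)$, and all values are $O(U)$. When first computed, $\Omega=O(1)$ in each round before the halting round. In the halting round, $\Omega=2U+O(1)$ and all new registers are at least $-O(P)$.
\end{lem}
\begin{proof}
We show by induction that $N$ and the flags are within $O(P)$ of their intended values, and that $X_i$ is within one percent of $2^{-c_i}U$. These bounds give $V_\rho\ge1.9U$ for the selected rule and $V_\rho<0$ for all others. Hence $R_\rho=2U+O(1)$ for the selected rule. For the other rules the two terms of $R_\rho$ cancel, so $R_\rho=O(1)$.

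The errors in $R_\rho$ do not depend on earlier errors, and the copying layers add $O(P)$. This gives the claims about $N'$, $F'_\omega$ and $\Omega$. In particular, $N'=O(P)$ in the halting round.

Finally, $U'=4U+O(P)$ and $X_i'=2^{2-\delta_{\rho,i}}X_i+O(P)$ for the selected rule $\rho$. Both registers grow by a factor of at least $3/2$ per round. Their accumulated relative errors are therefore $O(P/U_0)\sum_r(2/3)^r$, which tends to $0$ as $P\to\infty$.
\end{proof}

\subsection{The Tanner Graph}

A \emph{link} is a check node with two edges to variable nodes and $\dc-2$ plain pads. A \emph{block of height $H$} consists of two complete $q$-ary trees of variable nodes, with $H$ levels each. Adjacent nodes are joined through links, and the two roots are joined through a \emph{central} link. Each leaf has $q$ free edges, called \emph{sockets}. One tree is the \emph{input half} and the other is the \emph{output half}. All nodes of one half are in error, and those of the other half are correct.

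The distance $d(e,e')$ between two sockets is the number of links between them. Sockets in different halves are at distance $2H-1$.

\begin{ex}
A block of height $1$ has two nodes, with channel values $-L$ and $L$. Once its pads are large, the link passes messages almost unchanged and the channel values cancel. Each socket then sends the sum of the messages received on the other sockets, with a delay. The block acts as a variable node with channel value $0$.
\end{ex}

A \emph{gate} is a check node with three \emph{input} edges, at most one \emph{output} edge, and one pad labeled by a mute tree. Its other edges, of which there is at least one, are plain pads. Given $g$, take $P\ge g+5$ large. The open graph has the following parts.

\begin{enumerate}
\item \emph{Program blocks and gates.} Each node of the circuit is a block of height $P$ whose input half is in error. Each term $[u,v,w]$ is a gate. Its inputs are sockets of the output halves of $u$, $v$ and $w$. Its output is a socket of the input half of the node to which the term belongs.

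\item \emph{Hubs.} There are three blocks $H_1,H_2,H_3$ of height $2P$. The errors are the input halves of $H_1$ and $H_2$, and the output half of $H_3$.

\item \emph{Trigger gates.} Three gates copy the node $\Omega$ of layer $P-1$. Their nine inputs are sockets at pairwise distance at least $g$. Their outputs go to one socket position in the input halves of $H_1$, $H_2$ and $H_3$, respectively.

\item \emph{Hub gates.} Each other socket position of the hubs gives a gate whose inputs are the three sockets in that position. Each unused socket of a program block, and each feed of the timer, is joined to the output edge of its own hub gate on the output halves. These are the \emph{release gates}. There are enough hub gates, since $O(Pq^P)<q^{2P}$. The remaining hub gates have no output edge. Each program block has at least two release gates.

\item \emph{Timer.} The port of a timer of length $n$ replaces a plain pad of the gate of $Q$.

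\item \emph{Start.} In layer $0$, the central links of $U$, $N$, $X_i$ and $F_{\rm start}$ each have one plain pad replaced by a flip tree with $T=\tau_0+P-1$. The gate that copies $N$ into layer $1$ has one plain pad replaced by a flip tree with $T=\tau_0+2P-1$.

\item \emph{Sentinel.} One hub gate on the output halves that has no output edge has a plain pad replaced by $\mathcal T_{\tau_0+2P}$.
\end{enumerate}

Each link, gate and check of a pad tree has at most two edges to erroneous nodes. The choice of errors in $H_3$ is made for this purpose. Thus the errors form an ETS.

We now fix the remaining constants. A block has at most $\Delta=4q^{2P}$ sockets and links together. Put
\[
\eps=\Delta^{-5},\qquad\eta_1=\Delta^{-4},\qquad\eta_2=\Delta^{-3},\qquad U_0=2L\,\frac{q^P-1}{q-1}.
\]
The gates that lead into layer $\ell$ are said to \emph{fire} in round $r$ at time
\[
\tau_{r,\ell}=\tau_0+2P(rP+\ell),\qquad(r,\ell)\ne(0,0).
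\]
The trigger gates fire together with the gates that lead into layer $0$.

A round takes $2P^2$ iterations, so the values in Lemma~\ref{l:circ} grow by less than a factor $1.1$ per iteration. Choose $B$, independent of $\tau_0$, such that
\[
b_t=B\cdot1.1^{\max(0,\,t-\tau_0)}
\]
exceeds $\ln(\dc/\eps)+\Delta L+1$ plus the sum of the magnitudes of all terms in the current and preceding rounds.

Choose $T_1\ge m$ such that $(5/4)^{T_1}\ge B$, such that $|z_t|\le\eps$ for $t\ge T_1$, and such that Lemma~\ref{l:flip} applies with $1.1^{2P}B$. The mute trees keep the errors of $\mathcal Z$ down to depth $T_1+8P$. Choose $\tau_0>T_1+8P$ so large that the flip trees exist and the mute trees output at least $(5/4)^t$ for $t\ge\tau_0$. Then choose $T_2$.

For admissible inputs, plain pads and flip pads have magnitude at least $b_t$ from time $T_1$ on, and mute pads are at least $b_t$ from time $\tau_0$ on. None of these constants depends on $n$. For the input $k$, we set
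\[
n=\tau_{r_{k-1},\,2}.
\]
Let $t^*$ be the time at which the trigger gates fire at the end of the halting round. If $k\notin\mathcal K$, let $t^*=\infty$.

\subsection{Propagation of Pulses}

\begin{pro}\label{p:pulse}
Let $k$ be large and the inputs admissible. For $T_1<t\le t^*$, the following hold on all edges of gates other than the mute pads.
\begin{itemize}
\item[(i)] A gate that is not firing sends magnitudes at most $\eps$.
\item[(ii)] A firing gate sends the value of its term on its output edge, and magnitudes at most $\eta_1$ on its other edges. These values form a run of the circuit as in Lemma~\ref{l:circ}, in which the timer is first found expired at the $k$th test.
\item[(iii)] Before time $t^*$, the trigger gates send magnitudes at most $\eps$ to the hubs.
\end{itemize}
\end{pro}
\begin{proof}
We use induction on $t$. The mute pads give (i) for $t\le T_1+8P$. They also show that, until then, the port and the feeds receive magnitudes at most $C_z$. Hence Proposition~\ref{p:timer} applies as long as (i)--(iii) hold.

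Let $t>T_1+4P$. Follow the paths of a block from its sockets. By induction on their length, each message in the block is the sum of the channel values and delayed socket inputs behind it, up to the errors of the links. Such a sum is smaller than the pads by at least $\ln(\dc/\eps)$. By Lemma~\ref{l:phi}(c), each link therefore has error at most $\eps$. The channel values of a block sum to zero, so each socket $e$ sends
\begin{equation}\label{e:block}
x_t(e)=\sum_{e'\ne e}y_{t-d(e,e')}(e')+\theta,
\end{equation}
where $|\theta|$ is at most $\eps$ times the number of links. The belief of a node is given by the same formula, with all sockets included.

The flips are the only exception. A flip reverses the two messages that cross a central link at time $\tau_0+P$. At time $\tau_0+2P-1$, the output half of that block therefore sends an additional $U_0$, and the input half an additional $-U_0$. The other flip reverses the sign of the first copy of $N$. This starts the circuit with the values required by Lemma~\ref{l:circ}.

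\emph{Gates that are not firing.} By \eqref{e:block}, hub sockets send magnitudes at most $\Delta\eps=\eta_1$. A socket in the output half of a block of layer $\ell$ sends magnitude at most $\Delta\eta_1=\eta_2$, except at the times $\tau_{r,\ell}+2P-1$. At those times it sends the value of the node, within $\eta_2$. A gate that is not firing thus has three inputs of magnitude at most $\eta_2$. By Lemma~\ref{l:phi}(b), all its messages have magnitude at most $\eta_2^2/2\le\eps$.

\emph{Firing gates.} Consider a gate that fires into a program block at time $t$. No gate adjacent to that block fired during the preceding $2P$ iterations. By \eqref{e:block}, the gate therefore receives magnitude at most $\eta_1$ on its output edge at time $t-1$. The same bound holds for a trigger gate. This bounds all the other messages of the gate. By Lemma~\ref{l:phi}(a), the message on the output edge equals the term within $\kappa+\eta_2\le\kappa+1$.

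\emph{The timer.} The gate of $Q$ has the port as a further input, which can only reduce $|Q|$. At each of the first $k-1$ tests, it reads the port at a time $t<n$. The port then sends at least $(5/4)^t\ge b_t$, so $Q=U+O(1)$. At the $k$th test, we have $n=O_P(r_{k-1})$, $t=O_P(r_k)$ and $U\ge3^{r_k}$. Since $r_k/r_{k-1}\to\infty$, Proposition~\ref{p:timer}(iii) gives $|Q|\le U/2$ for large $k$.

\emph{The trigger.} Before the halting round, $\Omega=O(1)$ when first computed. Each copy replaces a magnitude $\zeta$ by at most $\ln\cosh(\zeta+\eta_2)$. After $O(1)$ copies, $\zeta\le1/2$. From then on, each copy gives at most $\zeta^2+\eta_2^2=\zeta^2+\eps/\Delta$. Thus $\zeta\le\eps$ after $O(\log\log(1/\eps))=O(\log P)$ copies, and it stays so. There are $P-O(1)$ copying layers, which proves (iii).
\end{proof}

\subsection{Correction After Halting}

\begin{pro}\label{p:end}
Let $k$ be large and the inputs admissible.
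\begin{itemize}
\item[(i)] If $k\in\mathcal K$, all beliefs in the open graph are positive from some time on.
\item[(ii)] If $k\notin\mathcal K$, some node has a negative belief at each time $t\ge\tau_0+2P$.
\item[(iii)] In both cases the hypothesis of Proposition~\ref{p:timer} always holds. All messages sent to pads are at least $-C\cdot1.1^t$, with $C$ independent of $k$.
\end{itemize}
\end{pro}
\begin{proof}
Up to time $t^*$, part (iii) follows from Proposition~\ref{p:pulse}. Indeed, links and gates send magnitudes at most $f_t$ until time $T_1+8P$ and at most $b_t$ afterwards, and the timer sends nonnegative messages to its pads.

For (ii), follow the blocks with a single term that hold $N$ or $N'$. Suppose that this term is delivered at time $\tau_{r,\ell}$, and consider a path from its socket to the output half. By the belief version of \eqref{e:block}, the node at distance $i$ on this path has a negative belief at time $\tau_{r,\ell}+i$, for $0\le i<2P$. These times cover all $t\ge\tau_{0,1}$.

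Now let $k\in\mathcal K$. In the rest of the proof, $C$ denotes constants independent of $k$. At time $t^*$, the program blocks carry only copies of $\Omega$ and of the new registers. By Lemma~\ref{l:circ}, all messages in blocks and gates are then at least $-C$.

The same holds at the sources. By Lemma~\ref{l:phi}(a), the negative part of the message on a double edge cannot increase after time $T_1$, because $L\ge q\eps$. Negative parts grow by at most a bounded factor per iteration, and all pads are now positive. Hence all messages remain at least $-C$ during the window $t^*\le t\le t^*+20P$. For large $k$, Proposition~\ref{p:timer} continues to apply in this window.

Let $R$ be the minimum of $(5/4)^n$ and the three trigger outputs at time $t^*$. Then $R\to\infty$ as $k\to\infty$. Call a message in the window \emph{large} if it is at least $R-C$. The messages arriving from the pads and the port are large. A variable node sends a large message if one of its other inputs is large. A check node does so if all its other inputs are large.

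The trigger messages spread through the three hubs in step. Consider a leaf of the input half other than the one with the trigger socket. At some time, all three copies of this leaf send large messages on all their $q$ sockets. The gates on these sockets have no output edge, so they return large messages. Since $q\ge2$, this repeats at every later iteration of the window. After at most $8P$ iterations, all hub sockets thus send large messages at every iteration, and so do the release gates on their output edges.

Each program block has two release gates, so all its sockets then send large messages. The program and trigger gates follow, and then all messages inside the program blocks. This takes $4P+O(1)$ further iterations.

Put $\Theta=L+2\kappa$. If all other inputs of a check are at least $\Theta$, it sends at least $L+\kappa$. If all other inputs of a variable node are at least $L+\kappa$, it sends at least $q(L+\kappa)-L\ge\Theta$. The sources receive large messages on their feeds, and level $1$ of the timer sends at least $\Theta$ downward. So the sources send at least $\Theta$ on all edges. All gates then send at least $L+\kappa$ to the hubs, and after $4P$ more iterations all hub nodes send at least $\Theta$.

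At the end of the window, all block nodes and sources therefore send at least $\Theta$. By the two inequalities above and Proposition~\ref{p:timer}, this persists forever, and all beliefs are positive. This proves (i) and the rest of (iii).
\end{proof}

\section{Undecidability of Harmfulness}\label{s:main}

\subsection{Girth and Codewords}

Let $g\ge6$, and let $G'_k$ be the closure of depth $2D$ of the open graph for $k$. By Propositions~\ref{p:close} and~\ref{p:end}(iii), one value of $D$ makes the inputs admissible for all large $k$. The errors and their incident edges do not depend on $k$ or $D$.

In each of the $\dc$ copies, consider the three hubs, the block $\Omega$ of layer $P-1$, the trigger gates and the sentinel's gate, all without their pads. Let $G^0$ be the union of these subgraphs. Every cycle of $G^0$ crosses a block between two sockets at distance at least $g$, so $G^0$ has girth at least $g$.

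Give the edges incident to errors distinct fixed colors. Color the other edges greedily, with new colors, so that distinct edges on a walk of length less than $g$ have different colors. The number of colors is bounded independently of $k$ and $D$. Free groups are residually finite. Hence the free group on the colors has a finite quotient $\Gamma$ in which no nonempty reduced word of length less than $g$ is trivial.

Let $G_k$ be the $\Gamma$-lift of $G'_k$ in which the edges of $G^0$ carry the identity and every other edge carries its color. Let $\mathcal S_k$ be the lift of the error set.

A cycle of length less than $g$ in $G_k$ would project to a closed non-backtracking walk whose word is trivial in $\Gamma$. This word is nonempty because $G^0$ has girth at least $g$. It is also reduced, since a cancellation would require a backtrack or a short cycle in $G^0$. Thus $G_k$ has girth at least $g$, and in particular it has no parallel edges.

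The sets $\mathcal S_k$ are ETSs with one and the same structure, whose size we denote by $w$. We take $D$ so large that $q^D>2w$. Messages in $G_k$ equal the messages on the corresponding edges of $G'_k$.

\begin{lem}\label{l:code}
If a codeword of $G_k$ is nonzero at a pad-tree node of depth $j$, then it is nonzero at $q^{2D-j}$ or more nodes of depth $2D$. If it is zero at the roots of all pad trees, then it is zero on all blocks and sources.
\end{lem}
\begin{proof}
Each lower check of a nonzero tree node of depth less than $2D$ has a nonzero child. This proves the first claim.

If all roots are zero, the links make the codeword constant on each block. The graph $G^0$ lifts to disjoint copies of itself. In each of its components, the trigger gates give $H_1=H_2=H_3=\Omega$, and the sentinel's gate gives $H_1+H_2+H_3=0$. So all hubs are zero. The release gates then force all program blocks and sources to be zero.
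\end{proof}

\subsection{The Main Result}

\begin{theo}\label{th:main}
Let $3\le\dv<\dc$ and $\dc\ge6$. Let $g$ be arbitrary, let $p$ satisfy \eqref{e:h}, and let $\mathcal K$ be a recursively enumerable set. There are an ETS structure $\mathcal S$, an integer $k_0$, and a computable sequence $(G_k,\mathcal S_k)_{k\ge k_0}$ with the following properties. Each $G_k$ is a $(\dv,\dc)$-regular Tanner graph of girth at least $g$, and $\mathcal S_k$ is an instance of $\mathcal S$ in $G_k$. When $\mathcal S_k$ is the set of errors:
\begin{itemize}
\item[(i)] The maximum-likelihood decoder returns the transmitted word.
\item[(ii)] If $k\in\mathcal K$, the sum-product decoder stops with the transmitted word. If it is left running, all bits are eventually correct.
\item[(iii)] If $k\notin\mathcal K$, the sum-product decoder has a wrong decision at every iteration and never stops.
\end{itemize}
In particular, taking $\mathcal K$ to be the halting set, no algorithm decides whether a given instance of $\mathcal S$ in a given code is harmful.
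\end{theo}
\begin{proof}
The graph $G_k$ is obtained from fixed finite data and the computable number $n$, so the sequence is computable.

By Lemma~\ref{l:code}, a nonzero codeword either has weight at least $q^D>2w$, or is zero on all blocks and on all tree nodes of depth less than $D$. In the second case its support contains no error. In both cases it is farther from the received word than the zero word is. This proves (i).

The tree nodes of depth $2D$ and the nodes on the levels of the timer always have positive beliefs, by Propositions~\ref{p:close} and~\ref{p:timer}. By Lemma~\ref{l:code}, the decisions therefore never form a nonzero codeword. Part (ii) now follows from Propositions~\ref{p:close} and~\ref{p:end}(i).

For $t<\tau_0+2P$, the root of the sentinel tree has belief at most $-h_t+f_t<0$. Together with Proposition~\ref{p:end}(ii), this proves (iii).
\end{proof}

\begin{cor}\label{cor}
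Let $\mathcal K$ be the halting set, let $w=|\mathcal S|$, and consider $(\dv,\dc)$-regular codes of girth at least $g$.
\begin{itemize}
\item[(i)] For every radius, there are a harmful and a harmless instance of $\mathcal S$ whose neighborhoods of that radius are isomorphic.
\end{itemize}
If $p$ is rational, the following also hold.
\begin{itemize}
\item[(ii)] No computable function of the block length bounds the number of iterations needed to correct a harmless pattern of $w$ errors.
\item[(iii)] No algorithm computes the number of harmful error patterns of weight $w$ of a given code.
\item[(iv)] No algorithm computes the frame error rate of a given code to a given precision.
\end{itemize}
\end{cor}
\begin{proof}
For a fixed radius there are finitely many neighborhoods up to isomorphism. If they determined harmfulness, a finite table would decide it. This proves (i).

For rational $p$, all messages are logarithms of rational numbers, so the decoder can be simulated exactly. A computable bound on the iterations would then decide harmfulness, which proves (ii).

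Given the number in (iii), simulate all patterns of weight $w$ in parallel until only that many have not been found harmless. The remaining patterns are exactly the harmful ones, contradicting Theorem~\ref{th:main}.

For (iv), let $\nu$ be the block length, and suppose that an estimate with error at most $p^\nu/3$ is available. Simulate all patterns in parallel until those not yet found harmless have total probability less than the estimate plus $p^\nu/2$. This eventually happens. Every pattern has probability at least $p^\nu$, so all remaining patterns are harmful. This again contradicts Theorem~\ref{th:main}.
\end{proof}

\begin{rem}
Theorem~\ref{th:main} concerns exact arithmetic and an unlimited number of iterations. A decoder with finitely many message values has finitely many states on a given graph, so its behavior is decidable. The theorem does not contradict the accuracy of the estimates in \cite{Ri,SZ,BS} on practical codes. The structure $\mathcal S$ is very large and is not a connected leafless ETS. We also do not claim that $\mathcal S_k$ is the lightest harmful pattern of $G_k$.
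\end{rem}

\section{Conclusion}\label{s:con}

In this paper, we proved that the harmfulness of one fixed elementary trapping set under sum-product decoding is undecidable. This holds for regular codes with $3\le\dv<\dc$ and $\dc\ge6$, for every girth, and for every BSC below the threshold. Trapping sets can be characterized and listed exhaustively as subgraphs, but no decidable property of the Tanner graph tells which of them defeat the decoder. An exact theory of error floors must therefore restrict the codes, the precision of the messages, or the number of iterations.

Two questions remain open. The first is whether the smallest weight of a harmful pattern is computable. The second is how small a structure with undecidable harmfulness can be, and in particular whether one occurs among the leafless ETSs tabulated in \cite{HB}.

\end{document}
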